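# Quasi-polynomial geodesic growth in virtually nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-generated, virtually 3-step nilpotent group whose geodesic growth is $n^{\Theta(\log\log n)}$, and another whose geodesic growth is $n^{\Theta(\sqrt{\log n})}$. In both groups the lower bound holds for every finite generating set. In particular, the analogue of Grigorchuk's gap conjecture fails for geodesic growth, whatever the exponent. We also explain the rate $n^{\log\log n}$: in any virtually nilpotent group, either the geodesic growth is at least $n^{c\log\log n}$, or any two points of the asymptotic cone are joined by a geodesic with a uniformly bounded number of segments.

---

Let $G$ be a group and $S$ a finite set generating it as a monoid. We write $\|g\|_S$ for the word length, and $\gamma(n)=\gamma^{(G,S)}_{\rm geod}(n)$ for the number of geodesic words of length at most $n$. Bridson, Burillo, Elder and Šunić [BBES] began the study of pairs $(G,S)$ for which $\gamma$ is subexponential. They found polynomial examples among virtually abelian groups, and Bishop and Elder [BE] found a virtually Heisenberg one. Bishop [Bis] excluded intermediate growth for virtually abelian groups. The starting point of this paper is the work of Bodart [Bod], which we now recall.

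**Setup.** Let $G$ be virtually nilpotent. Fix a torsion-free, $s$-step nilpotent, normal subgroup $H$ of finite index, and let $\pi\colon H\to\mathbb Z^d$ be its torsion-free abelianization. Let $A(S)$ be the multiset of vectors $\pi(\bar a)/\ell(a)$, where the word $a\in S^*$ runs over the labels of simple cycles in the Schreier graph of $H\backslash G$. Here $\bar a$ is the value of $a$ and $\ell(a)$ its length. Let $\Omega$ be the orbit of $A(S)$ under $G/H$, and $P$ the convex hull of $\Omega$.

**Theorem** ([Bod, Theorem 1]). *The geodesic growth is exponential if some facet of $P$ contains two elements of $A(S)$. Otherwise it is subexponential, and even polynomial when $s\le2$.*

Bodart also gave the first example of intermediate geodesic growth, a virtually Engel group with $\gamma(n)\asymp\exp(n^{3/5}\log n)$. This leaves two natural questions.

> **Question 1.** Which geometric feature separates polynomial from intermediate geodesic growth?
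>
> **Question 2.** How slow can superpolynomial geodesic growth be?

For volume growth, Grigorchuk's gap conjecture [Gri] predicts that nothing lies between polynomials and $\exp(\sqrt n)$. Its weak form asks for a gap up to $\exp(n^\beta)$ for some $\beta>0$. Bodart's example is consistent with the same gap for geodesic growth.

Our answer to Question 1 is a general obstruction. Let $(\mathfrak h,*)$ be the Carnot group associated with $H$; its first layer is $\mathbb R^d$. Put
$$R_k=\Big\{\tau_1\omega_1*\dots*\tau_k\omega_k\ \Big|\ \omega_j\in\Omega,\ \tau_j\ge0,\ \textstyle\sum_j\tau_j\le1\Big\},\qquad \mathcal B=\overline{\textstyle\bigcup_kR_k}.$$
The compact set $\mathcal B$ is Pansu's limit shape [Pan], the unit ball of the asymptotic cone. We call $(G,S)$ *polygonal* if $\mathcal B=R_k$ for some $k$.

**Theorem 1.** *Let $G$ be virtually nilpotent and $S$ a finite generating set. If $(G,S)$ is not polygonal, there is $c>0$ such that*
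$$\gamma(n)\ge n^{c\log\log n}\quad\text{for all large }n.$$

Shalom and Tao [ST, Corollary 1.10] proved that, for some absolute $c>0$, a group with a ball of large radius $n$ and volume at most $n^{c(\log\log n)^c}$ is virtually nilpotent. Since $\gamma$ dominates the volume growth, we obtain a statement about all groups.

**Corollary 2.** *There is $c>0$ with the following property. If $G$ is any finitely generated group and $\gamma(n)\le n^{c(\log\log n)^c}$ for infinitely many $n$, then $G$ is virtually nilpotent and $(G,S)$ is polygonal. In particular its limit shape is semialgebraic.*

We turn to Question 2. Let $m\ge3$, and view words in letters $a_i^{\pm1}$, $i\in\mathbb Z/m$, as lattice paths in $\mathbb Z^m$ starting at $0$. Identify two paths if they have the same endpoint and the same integrals
$$\int x_i\,dx_{i+1}\quad\text{and}\quad\int x_i^2\,dx_{i+1}\qquad(i\in\mathbb Z/m).$$
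This defines a 3-step nilpotent group $H_m$, in which any two consecutive generators generate an Engel group. Let $G_m=H_m\rtimes\langle t\mid t^m\rangle$, where $ta_it^{-1}=a_{i+1}$, and let $S_m=\{a_0^{\pm1},t^{\pm1}\}$. Our main result is the following.

**Theorem 3.** *We have*
$$\gamma^{(G_4,S_4)}_{\rm geod}(n)=n^{\Theta(\log\log n)}\qquad\text{and}\qquad\gamma^{(G_3,S_3)}_{\rm geod}(n)=n^{\Theta(\sqrt{\log n})}.$$
*In both groups, the lower bound holds for every finite generating set.*

So there is no gap up to $\exp(n^\beta)$, nor even up to $\exp((\log n)^{1+\beta})$, for any $\beta>0$. This remains true if one uses the best generating set of each group. The proof shows that $(G_4,S_4)$ is not polygonal, so Theorem 1 is sharp. We do not prove that $n^{\log\log n}$ is the least superpolynomial rate among all pairs; see Section 5.

The mechanism behind Theorem 3 is *chattering*, or the Fuller phenomenon: some geodesics of the cone have infinitely many corners, accumulating at a point. Lokutsievskiy and Zelikin [LZ] found chattering in a sub-Finsler Carnot group; compare [LeD, Conjecture 10.5.3]. Charging for switches in chattering control problems is studied in [CGPT]. In our groups the charge comes from the letter $t$, a device taken from [BBES, BE, Bod]. We also use Stoll's idea of removing segments by linear algebra [Sto98], and second variations of switching times in the manner of Agrachev and Gamkrelidze [AG].

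**Organization of the paper.** Section 1 collects the tools. Section 2 shows that corners in the cone force many geodesics in the group, and Section 3 deduces Theorem 1. Section 4 studies the groups $H_m$ and proves Theorem 3. Section 5 lists open questions.

## 1. Preliminaries

### 1.1 Decompositions

We recall the loop-erasure of [Bod, §2.1]. Let $X$ be the finite set of pairs $x=(t,a)$, where $t\in S^*$ labels a simple path from the base vertex of the Schreier graph, and $a$ labels a simple cycle at the end of that path. The letter $x$ has value $\bar t\bar a\bar t^{-1}\in H$ and weight $\sigma(x)=\ell(a)$. Thus $\Omega=\{\pi(x)/\sigma(x)\mid x\in X\}$.

Let $w\in S^*$ have its value in $H$. Erasing its loops in the order in which they close up produces its *decomposition*
$$\tilde w=x_1^{m_1}\cdots x_k^{m_k}\in X^*,\qquad x_j\ne x_{j+1}.$$
It has the same value as $w$, and $\sum_jm_j\sigma(x_j)=\ell(w)$. We need three facts.

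* **(D1)** For all $x_j\in X$ and $m_j\ge0$, we have $\|x_1^{m_1}\cdots x_k^{m_k}\|_S\le\sum_jm_j\sigma(x_j)+O(k)$. Indeed $x^m$ has value $\bar t\bar a^m\bar t^{-1}$.
* **(D2)** If the exponents of a decomposition are replaced by other positive integers, the result is again a decomposition. Indeed, once the first loop of the $j$-th run is erased, $w$ continues with $m_j-1$ copies of that loop. Adding or removing copies there does not affect the rest of the procedure.
* **(D3)** If the geodesic growth is not exponential, there is $\alpha\in[0,1)$ such that $k=O(\ell(w)^\alpha)$ whenever $w$ is geodesic [Bod, Theorem 1 and inequality (3.2)].

### 1.2 Rescaled products

Identify the Malcev completion of $H$ with its Lie algebra $\mathfrak h=V_1\oplus\dots\oplus V_s$, where $V_j$ is a rational complement of the $(j+1)$-st term of the lower central series in the $j$-th. Let $\delta_\lambda$ multiply $V_j$ by $\lambda^j$. The law $*$ is the one given by the graded bracket. Fix a rational basis adapted to the $V_j$, and let $|\cdot|$ be the corresponding Euclidean norm.

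For $x_1,\dots,x_k\in X$ and $\tau\in\mathbb R^k$, put
$$E_n(\tau)=\delta_{1/n}\big(x_1^{n\tau_1}\cdots x_k^{n\tau_k}\big),\qquad E_\infty(\tau)=\tau_1\pi(x_1)*\dots*\tau_k\pi(x_k).$$

**Lemma 1.1.** *Let $1\le n\le\infty$ and $\|\tau\|_1,\|u\|_1=O(1)$. Uniformly in $n$, $k$ and the letters,*
$$E_n(\tau)=E_\infty(\tau)+O(1/n),\qquad dE_n(\tau)u=O(\|u\|_1),$$
$$E_n(\tau+u)=E_n(\tau)+dE_n(\tau)u+O(\|u\|_1^2).$$

*Proof.* By the Baker–Campbell–Hausdorff formula, $x_1^{\tau_1}\cdots x_k^{\tau_k}$ is a polynomial of degree at most $s$ in $\tau$. The coefficient of a monomial of degree $j$ lies in $V_j\oplus\dots\oplus V_s$. It depends only on the letters involved in that monomial, so it belongs to a fixed finite set. Applying $n^j\delta_{1/n}$ to it gives its $V_j$-component, up to $O(1/n)$. Hence the coefficients of $E_n$ are bounded, and within $O(1/n)$ of those of $E_\infty$. The three estimates follow. ∎

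Let $K(\eta)$ be the least $k$ such that every point of $\mathcal B$ is within Euclidean distance $\eta$ of $R_k$.

**Lemma 1.2.** $K(\eta)=O(1/\eta)$ *as $\eta\to0$.*

*Proof.* Cut a product defining a point of some $R_k$ into $N$ pieces of equal length, and sort the factors of each piece by direction. The result lies in $R_{N|\Omega|}$. The coefficient of a monomial can change only if it involves two variables from the same piece, and these monomials sum to $O(1/N)$. ∎

### 1.3 Two classical tools

**Theorem 1.3** (Quantifier elimination, [BPR, Theorem 14.16]). *Consider a formula over $\mathbb R$ with $l$ free variables and quantifier blocks of sizes $k_1,\dots,k_r$. Suppose its polynomials have degree at most $e\ge2$ and integer coefficients of bit size at most $b$. Then it is equivalent to a quantifier-free formula whose integer polynomials have degree at most $e^{O(k_1)\cdots O(k_r)}$ and bit size at most $b\,e^{O(k_1)\cdots O(k_r)O(l)}$.*

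The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. The next lemma is the second-order Fritz John rule. We include its proof by penalization, which goes back to McShane [McS].

**Lemma 1.4.** *Let $f_0,\dots,f_r$ be $C^2$ functions near $0$ in a Euclidean space. Suppose $0$ is a local minimum of $f_0$ on $\{f_1=\dots=f_r=0\}$. Then some non-trivial combination $\sum_j\lambda_jf_j$ is critical at $0$, with Hessian of index at most $r$.*

*Proof.* Let $u_N$ minimize $f_0(u)+N\sum_{j\ge1}f_j(u)^2+|u|^4$ on a small closed ball. Then $u_N\to0$ as $N\to\infty$. At $u_N$, the combination with coefficients $(1,2Nf_1(u_N),\dots,2Nf_r(u_N))$ has gradient $o(1)$. Its Hessian is at least $-o(1)$ on the common kernel of $df_1(u_N),\dots,df_r(u_N)$, which has codimension at most $r$. Normalize the coefficient vector and pass to a convergent subsequence. ∎

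## 2. From corners to geodesics

It is easy to produce many words that are almost geodesic. To produce many that are exactly geodesic, we choose the endpoint by a variational principle in the spirit of Ekeland [Eke].

**Proposition 2.1.** *Suppose the geodesic growth of $(G,S)$ is not exponential. There are $\varepsilon,C>0$ such that, for all large $n$,*
$$\gamma(2n)\ge n^{2\varepsilon K(n^{-\varepsilon})-C}.$$

*Proof.* Take $\alpha$ from (D3), and put
$$\varepsilon=\frac{1-\alpha}{16},\qquad r=\lfloor n^{2\varepsilon}\rfloor,\qquad K=K(n^{-\varepsilon})=O(n^\varepsilon).$$
We may assume $K\ge1$. Choose $z\in\mathcal B$ at distance more than $n^{-\varepsilon}$ from $R_{K-1}$.

▶ *Choice of the endpoint.* By Lemma 1.2, $z$ is within $n^{-1/2}$ of a point of $R_k$ with $k=O(\sqrt n)$. Scale the corresponding product by $n$ and round its exponents down. By (D1) and Lemma 1.1, we get $g_0\in H$ with
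$$\|g_0\|_S\le n+O(\sqrt n),\qquad|\delta_{1/n}g_0-z|=O(n^{-1/2}).$$
Let $g\in H$ minimize
$$f(g)=\|g\|_S+n^{3/2}\,\big|\delta_{1/n}g-\delta_{1/n}g_0\big|.$$
Since $f(g)\le f(g_0)$, the two estimates displayed for $g_0$ also hold for $g$.

▶ *Long runs.* Let $w$ be a geodesic for $g$, with decomposition $x_1^{m_1}\cdots x_k^{m_k}$. Set $\tau_j=m_j/n$, so that $\delta_{1/n}g=E_n(\tau)$. Call the $j$-th run *long* if $m_j>r$, and let $K'$ be the number of long runs.

By (D3), the other runs contribute $O(rn^{\alpha-1})=O(n^{-14\varepsilon})$ to $\|\tau\|_1$. Delete them, and shrink the remaining $\tau_j$ by a factor $1-O(n^{-1/2})$ so that $\sum\sigma(x_j)\tau_j\le1$. Lemma 1.1 shows that $z$ is within $o(n^{-\varepsilon})$ of $R_{K'}$. Hence $K'\ge K$. We fix $K$ long runs.

▶ *Perturbations.* Consider the $(r+1)^K$ vectors $u$ supported on these runs, with entries in $\{0,\dots,r\}$. Sort them by the value of $\sum\sigma(x_j)u_j$, and by the cube containing $dE_n(\tau)(u/n)$ in a grid of mesh $n^{-2}$. There are at most $n^C$ classes, with $C=2\dim\mathfrak h+2$. Subtract one element of the largest class from all of its elements. This gives at least $n^{2\varepsilon K-C}$ integer vectors $u$ with
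$$|u_j|\le r,\qquad\sum_j\sigma(x_j)u_j=0,\qquad dE_n(\tau)(u/n)=O(n^{-2}).$$

By (D2), $\prod_jx_j^{m_j+u_j}$ is the decomposition of a word $w_u$. These words are distinct, and all have length $\ell(w)\le2n$. Let $g_u$ be the value of $w_u$. Since $\|u/n\|_1=O(n^{3\varepsilon-1})$, Lemma 1.1 gives
$$|\delta_{1/n}g_u-\delta_{1/n}g|=O(n^{6\varepsilon-2})=o(n^{-3/2}).$$
The inequality $f(g_u)\ge f(g)$ now yields $\|g_u\|_S\ge\ell(w)-o(1)$. Word lengths are integers, so every $w_u$ is geodesic. ∎

## 3. Proof of Theorem 1

We may assume that the geodesic growth is not exponential. By Proposition 2.1 and the monotonicity of $\gamma$, it suffices to prove $K(\eta)\ge c\log\log(1/\eta)$ for small $\eta$.

▶ Suppose $R_{k+1}=R_k$ for some $k$. Using dilations, any $k+1$ consecutive factors of a product can be replaced by $k$ factors without increasing the length. Then $\mathcal B=R_k$, since $R_k$ is compact. As $(G,S)$ is not polygonal, we conclude that
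$$h_k=\max_{z\in R_{k+1}}\operatorname{dist}(z,R_k)>0\qquad\text{for all }k.$$

▶ We bound $h_k$ from below. Introduce variables $\tau_{j,\omega}\ge0$ for $j\le k$ and $\omega\in\Omega$, with sum at most $1$, and with $\tau_{j,\omega}\tau_{j,\omega'}=0$ for $\omega\ne\omega'$. This describes $R_k$ by a formula with $\dim\mathfrak h$ free variables and one block of $O(k)$ existential quantifiers. By the proof of Lemma 1.1, its degrees are bounded and its coefficients lie in a fixed finite set of rationals. Theorem 1.3 gives a quantifier-free description of $R_k$ with degrees and bit sizes $2^{O(k)}$.

Using these descriptions of $R_k$ and $R_{k+1}$, the singleton $\{h_k\}$ is defined by a formula with a *bounded* number of variables. A second application of Theorem 1.3 therefore keeps the degrees and bit sizes at $2^{O(k)}$. So $h_k$ is a non-zero root of a non-zero integer polynomial with coefficients at most $\exp(2^{O(k)})$. Cauchy's bound gives $h_k\ge\exp(-2^{O(k)})$.

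Finally, $K(\eta)>k$ whenever $\eta<h_k$. ∎

## 4. Geometry of cycles of Engel groups

From now on $m\in\{3,4\}$, indices $i$ are taken modulo $m$, and
$$\kappa(n)=\sqrt{\log n}\ \text{ if }m=3,\qquad\kappa(n)=\log\log n\ \text{ if }m=4.$$

Let $q(x)=x(x-1)/2$. For a path in $\mathbb R^m$ starting at $0$, record its endpoint $x$ and the integrals
$$A_i=\int x_i\,dx_{i+1},\qquad B_i=\int q(x_i)\,dx_{i+1}.$$
Since $q(x+y)=q(x)+xy+q(y)$, concatenation induces the group law
$$(x,A,B)(x',A',B')=\big(x+x',\ A_i+A_i'+x_ix'_{i+1},\ B_i+B_i'+x_iA_i'+q(x_i)x'_{i+1}\big)$$
on $\mathbb R^{3m}$. The group $H_m$ is the lattice $\mathbb Z^{3m}$. Rescaling paths defines dilations, so the real group is its own associated Carnot group. Its Lie algebra has a basis $e_i,f_i,g_i$, with $e_i=\log a_i$, whose only non-zero brackets are
$$[e_i,e_{i+1}]=f_i,\qquad[e_i,f_i]=g_i.$$

A *staircase* is a path in $\mathbb R^m$ made of finitely many non-degenerate segments parallel to the axes. An *$i$-segment* is one parallel to the $i$-th axis, in either sense.

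### 4.1 Lower bound for all generating sets

Let $\Phi=\sum_i\int x_i^2\,dx_{i+1}$. Let $\Phi_0$ be its infimum over the increasing staircases from $0$ to $(1,\dots,1)$. To keep $\Phi$ small, each $x_{i+1}$ should move before $x_i$. These demands are cyclic, so there is no good first move.

**Lemma 4.1.** *If an increasing staircase from $0$ to $(1,\dots,1)$ has $\Phi\le\Phi_0+\eta$, with $\eta$ small, then it has at least $c\,\kappa(1/\eta)$ segments.*

*Proof.* Consider an $i$-segment along which $x_i$ goes from $u'$ to $u$, while $x_{i-1}=v$ and $x_{i+1}=w$. Suppose $u,v,w\ge\theta:=3\eta^{1/4}$, and let $h=\min\{u,v^2/(4w)\}$, so that $h\ge\theta^2/4$. We claim that $u'>h/2$.

Suppose not. Modify the staircase by first moving $x_i$ from $0$ to $h$, and then following the old path with $x_i$ replaced by $\max\{x_i,h\}$. This lowers $\int x_{i-1}^2dx_i$ by at least $hv^2/2$, and raises $\int x_i^2dx_{i+1}$ by at most $h^2w\le hv^2/4$. So $\Phi$ drops by at least $hv^2/4\ge\theta^4/16>\eta$, which is impossible.

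Now follow the staircase backwards, and put $\xi_i=-\log x_i\ge0$. Initially $\xi=0$. As long as $\max_j\xi_j\le\log(1/\theta)$, the claim says that an $i$-segment raises $\xi_i$ to a value
$$\xi_i'\le\max\{\xi_i,\ 2\xi_{i-1}-\xi_{i+1}\}+\log8.$$
After $k$ such steps, $\max_j\xi_j=O(2^k)$.

For $m=3$ we can do better. As $i+1=i-2$, the inequality reads
$$\xi_i'-\xi_{i-1}\le\max\{\xi_i-\xi_{i-1},\ \xi_{i-1}-\xi_{i-2}\}+\log8.$$
The difference $\xi_{i+1}-\xi_i$ decreases at this step. So $\max_j(\xi_j-\xi_{j-1})$ grows by at most $\log8$ per step, and $\max_j\xi_j=O(k^2)$ after $k$ steps.

Since the staircase starts at $0$, $\max_j\xi_j$ must eventually exceed $\log(1/\theta)$. The lemma follows. ∎

**Proposition 4.2.** *For every finite generating set $S$ of $G_m$, there is $c>0$ such that $\gamma(n)\ge n^{c\kappa(n)}$ for all large $n$.*

*Proof.* Take $H=H_m$. By Bodart's theorem, we may assume that no facet of $P$ contains two elements of $A(S)$. By Proposition 2.1, it suffices to show $K(\eta)\ge c\,\kappa(1/\eta)$.

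▶ *An invariant facet.* Let $b\in A(S)$ maximize $\sum_ix_i$. All cyclic shifts of $b$ maximize this linear form on $P$, so they lie on a common facet. That facet contains at most one point of each shift of $A(S)$, hence no other point of $\Omega$. It has dimension $m-1$, and $0$ is interior to $P$. So it is a simplex, whose vertices are the $m$ shifts of $b$, and these are linearly independent.

Let $Y$ be the vertex set of a face of this simplex. A *$Y$-path* is a product of factors $\tau_j\omega_j$ with $\omega_j\in Y$ and $\tau_j\ge0$. Let $z$ be a limit of endpoints of $Y$-paths of length $1$. We claim:

> $(\star)$ If $z$ is within $\eta$ of $R_k$, then a $Y$-path with at most $k$ segments ends within $O(\eta)$ of $z$.

Indeed, some linear form equals $1$ on $Y$ and is at most $1-c$ on $\Omega\setminus Y$. So the segments with direction outside $Y$ have total length $O(\eta)$. Delete them and apply Lemma 1.1.

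For two shifts $x,y$ of $b$, let $p_i=x_iy_{i+1}-x_{i+1}y_i$. Then
$$[x,[x,y]]=\sum_ix_ip_i\,g_i,\qquad[y,[x,y]]=\sum_iy_ip_i\,g_i.$$
The minor of these two vectors in positions $i,i+1$ is $p_i^2p_{i+1}$.

▶ *Case 1: $p_ip_{i+1}\ne0$ for some $x,y,i$.* Then $x$ and $y$ generate a free 3-step nilpotent Lie algebra, and we use an observation of Stoll [Sto10] (see also [Bod, §4.1]). Take $Y=\{x,y\}$ and $z=(x+y)/2$. Along a $Y$-path, let $u$ and $v$ be the times spent so far in the two directions. The integral $\int(u-v)^2\,d(u+v)$ is a polynomial function of the endpoint, and it vanishes at $z$. A segment of length $\tau$ contributes at least $\tau^3/12$ to it. So a $Y$-path of length at least $1/2$ with $k$ segments has integral at least $1/(96k^2)$. By $(\star)$, $K(\eta)\ge c\,\eta^{-1/2}$, which is more than we need.

▶ *Case 2: $p_ip_{i+1}=0$ always.* We show that $b$ lies on an axis. Project to the coordinates $1,2,3$, and choose three shifts with independent projections. For each pair of them, $p_1p_2=0$ says that the plane they span contains $e_3$ or $e_1$. Two of the three planes contain the same one of these vectors, which then spans their intersection. So one of the three shifts projects to a multiple of $e_1$ or $e_3$.

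For $m=3$ this suffices. For $m=4$, some shift has the form $x=(b_1,b_2,0,0)$. With $y=(0,b_1,b_2,0)$ we get $0=p_1p_2=b_1^2b_2^2$, so again $b$ lies on an axis.

The vertices of the simplex are therefore $\beta e_1,\dots,\beta e_m$ for some $\beta>0$. Take them as $Y$. After a fixed dilation, the increasing staircases from $0$ to $(1,\dots,1)$ are $Y$-paths of length $1$. Let $z$ be a limit of their endpoints along a sequence with $\Phi\to\Phi_0$. Suppose an increasing staircase ends within $O(\eta)$ of $z$. Multiplying each coordinate by a factor $1+O(\eta)$ makes it end above $(1,\dots,1)$, with $\Phi\le\Phi_0+O(\eta)$. Now $(\star)$ and Lemma 4.1 give $K(\eta)\ge c\,\kappa(1/\eta)$. ∎

In particular $K(\eta)\to\infty$ for $S_m$, so $(G_m,S_m)$ is not polygonal.

### 4.2 Staircases with few segments

For the upper bound, we must replace *every* word by one with few runs. We first do so with real staircases, and return to the lattice in §4.3. Rounding is not harmless: a long $(i+1)$-segment at height $x_i=1/2$ has $B_i<0$, which no increasing lattice path can achieve. We prepare for this by modifying $q$.

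Let $\bar q$ be the function that agrees with $q$ on $\mathbb Z$ and is affine between consecutive integers. Then $0\le\bar q-q\le1/8$. Fix $n\ge16$, and intervals $W_1,\dots,W_m$ of length $53$ with integer endpoints, called *windows*. Choose $C^2$ functions $\psi_i$ with
$$\psi_i''>0,\qquad\psi_i=q\ \text{ outside }W_i,\qquad0\le\bar q-\psi_i\le1/n\ \text{ on }W_i.$$
To build $\psi_i$, take $\psi_i''$ on each unit interval of $W_i$ to be positive, of integral $1$, symmetric about the midpoint, equal to $1$ at both ends, and concentrated near them. Then $\psi_i,\psi_i'$ agree with $q,q'$ at all integers.

In the rest of the paper, the *data* of a staircase are its two endpoints, its length $\ell$, and the integrals
$$A_i=\int x_i\,dx_{i+1},\qquad B_i^\psi=\int\psi_i(x_i)\,dx_{i+1}.$$
All implied constants are absolute. In particular they do not depend on $n$ or on the windows.

**Proposition 4.3.** *Every staircase from $0$ of length at most $n$ can be replaced by one with the same endpoints and length, such that*

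1. *it has $O(\kappa(n))$ segments;*
2. *each $A_i$ and each $B_i^\psi$ has changed by $O(1)$;*
3. *for each $i$, the total length of the $i$-segments is at most a constant times the length of the longest one.*

An *$i$-plateau* is the part of a staircase between two consecutive $i$-segments, and its *height* is the value of $x_i$ there. Once the endpoints and the sequence of signed directions are fixed, the heights are free coordinates on an open polyhedron. The lengths of the segments are affine functions of them.

A staircase is *minimal* if no staircase with the same data has fewer segments. It is *alternating* if, for each $i$, its $i$-segments and $(i+1)$-segments alternate. A *piece* is a union of consecutive segments, and it is *short* if it has $O(1)$ segments. To *trim* a piece is to split off a short piece at each end.

**Lemma 4.4.** *A minimal staircase can be cut into $O(1)$ alternating pieces. If one of the $\psi_i$ is replaced by an affine function, every minimal staircase is short.*

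*Proof.* Suppose that four $i$-plateaus contain no $(i+1)$-segment. Their heights affect only $\ell$, $A_{i-1}$ and $B^\psi_{i-1}$, and do so affinely. So there is a line of heights along which the data are constant. Along this line the segment lengths have constant sum, so eventually one of them vanishes. This contradicts minimality.

Let $n_i$ be the number of $i$-segments. We have shown $n_{i+1}\ge n_i-4$. Going round the cycle gives $n_{i+1}\le n_i+12$. In the sequence of $i$- and $(i+1)$-segments, two $i$-segments are adjacent at most three times. So the $(i+1)$-segments form at least $n_i-4$ blocks, and two of them are adjacent at most $16$ times. Cut at each such adjacency.

Now suppose $\psi_i$ is affine. Then $B_i^\psi$ is determined by $A_i$ and the endpoints. The four quantities $\ell,A_{i-1},B^\psi_{i-1},A_i$ are affine in the heights of all the $i$-plateaus. The same argument gives $n_i\le5$, and so every $n_j$ is bounded. ∎

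Call an alternating staircase *stable* if there is a non-trivial combination
$$\Lambda=\sum_i(\lambda_iB_i^\psi+\mu_iA_i)$$
such that, as a function of the heights, $\Lambda$ has positive semidefinite Hessian and $d\Lambda$ is a multiple of $d\ell$. Pieces of stable staircases are stable.

**Lemma 4.5.** *Every staircase has the same data as a concatenation of $O(1)$ pieces, each short or stable.*

*Proof.* Take a minimal staircase with the given data. We may assume it has more than $2m$ segments. Two of its first $2m+1$ segments have the same signed direction; let $\Theta$ be the length of one of them. Length can be transferred between the two, so $\Theta$ is a non-constant affine function on the affine space of heights with the given $\ell$.

By minimality, the staircases with these data and signed directions form a compact subset of the open polyhedron. Choose one that minimizes $\Theta$. Apply Lemma 1.4 on the affine space above, with the $2m$ constraints $A_i,B_i^\psi$. We get a critical combination $\lambda_*\Theta+\Lambda$, and the coefficients of $\Lambda$ are not all zero because $d\Theta\ne0$. On the space of all heights, the Hessian of $\Lambda$ has index at most $2m+1$.

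Split off the first $2m+1$ segments. On the plateaus inside the remainder, $d\Theta=0$, so $d\Lambda$ is a multiple of $d\ell$. Cut the remainder greedily: take the longest initial piece with positive semidefinite Hessian, then one segment, and repeat. Each round, except possibly the last, produces a piece with a negative direction. Since $\Lambda$ is additive, heights inside disjoint pieces are orthogonal for the Hessian. So there are at most $2m+2$ rounds. Finally, refine the cuts using Lemma 4.4. ∎

We now compute derivatives on a stable staircase. Write $\varphi_i(x)=\lambda_i\psi_i(x)+\mu_ix$. Let $I$ be an $i$-plateau of height $y$. It contains exactly one $(i+1)$-segment, of signed length $\Delta_I\ne0$. It also contains exactly one $(i-1)$-segment, along which $x_{i-1}$ goes from $v$ to $v'$. Let $J$ be the $(i-1)$-plateau that follows this segment, if there is one; its height is $v'$. Then
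$$\partial_I\Lambda=\varphi_i'(y)\Delta_I+\varphi_{i-1}(v)-\varphi_{i-1}(v'),\qquad\partial_I^2\Lambda=\lambda_i\psi_i''(y)\Delta_I,\qquad\partial_I\partial_J\Lambda=-\varphi_{i-1}'(v').$$
Positive semidefiniteness gives $\lambda_i\Delta_I\ge0$ and
$$\varphi_{i-1}'(v')^2\le\lambda_i\psi_i''(y)\Delta_I\cdot\lambda_{i-1}\psi_{i-1}''(v')\Delta_J.\tag{1}$$

**Lemma 4.6.** *If a stable staircase is not short, then all $\lambda_i\ne0$. After trimming, each $\lambda_ix_{i+1}$ is non-decreasing and $d\Lambda=0$.*

*Proof.* If $\varphi_{i-1}\ne0$, then $\varphi'_{i-1}$ has at most one zero. Consecutive heights are distinct, so the left side of (1) is positive for some pair $I,J$. Hence $\lambda_{i-1}\lambda_i\ne0$, and in particular $\varphi_i\ne0$. Going round the cycle shows that all $\lambda_i\ne0$.

It follows that $\lambda_i\Delta_I>0$ for every $i$-plateau. This fixes the sense of every $(i+1)$-segment except the first and the last. By alternation, those two are removed by trimming. On the resulting monotone staircase, $\ell$ depends only on the endpoints, so $d\Lambda=0$. ∎

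A *spiral* is a staircase, monotone in each coordinate, whose directions repeat with period $m$, and which has the following property when read from one of its two ends. For each $i$, the successive lengths $d_0,d_1,\dots$ of the $i$-segments satisfy
$$d_j\le Cd_0\exp(-cj^2)\ \text{ if }m=3,\qquad d_j\le Cd_0\exp(-c2^j)\ \text{ if }m=4.$$

**Lemma 4.7.** *Consider a piece of a trimmed staircase from Lemma 4.6, on which $\psi_i=q$ over the range of $x_i$ for every $i$. Without changing its data, it can be replaced by $O(1)$ pieces, each short or a spiral.*

*Proof.* ▶ *Normalization.* Up to a constant, $\varphi_i(x)=\frac{\lambda_i}2(x-c_i)^2$. Substitute $x_i=c_i+r_iu_i$, where $\lambda_ir_i^2r_{i+1}=2$. Such $r_i$ exist: their signs are prescribed, and the $\log|r_i|$ solve a diagonally dominant linear system. Now each $u_i$ is non-decreasing, and $\Lambda=\sum_i\int u_i^2\,du_{i+1}$ up to a constant. In these coordinates, $d\Lambda=0$ and (1) become
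$$2y\Delta_I=v'^2-v^2,\qquad v'^2\le\Delta_I\Delta_J.\tag{2}$$

After removing $O(1)$ short pieces, we may assume that no $u_i$ vanishes. The first equation then shows that all the $u_i$ have the same sign, unless the piece is short. Replacing $u$ by $-u$ and reversing time preserves the situation, so we may assume they are positive.

▶ *Local inequalities.* By (2), $\Delta_J\ge2y$. Note that $\Delta_J$ is the length of the $i$-segment that follows $I$. So, after trimming, every segment multiplies its coordinate by at least $3$.

Let $w'$ be the value of $u_{i+1}$ at the end of $I$. Then $\frac23w'\le\Delta_I\le w'$ and $\frac89v'^2\le v'^2-v^2\le v'^2$. Hence
$$\tfrac43\,yw'\le v'^2\le\tfrac94\,yw'.\tag{3}$$

▶ *The order of the directions.* List the first segments of the $m$ directions in their order of appearance, then the second segments in the same order, and so on. By alternation, this preserves the relative order of the $i$- and $(i+1)$-segments for every $i$. So it preserves the data, as well as (2) and (3). After trimming, the directions have period $m$.

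For $m=4$, adjacent segments of directions $i$ and $i+2$ may also be swapped. This leaves three possibilities:

* (a) the directions run $i,\,i-1,\,i-2,\dots$;
* (b) the directions run $i,\,i+1,\,i+2,\dots$;
* (c) $m=4$, and blocks of directions $\{1,3\}$ and $\{2,4\}$ alternate.

In cases (a) and (b), let $U_j$ be the value reached by the moving coordinate at the end of the $j$-th segment. Put
$$Z_j=\log(U_j\cdots U_{j+m-1}),\qquad z_j=Z_{j+1}-Z_j=\log(U_{j+m}/U_j)\ge\log3.$$

*Case (b).* Here $(y,w',v')=(U_j,U_{j+1},U_{j+m-1})$. Multiplying $m$ consecutive upper bounds in (3) gives
$$(2m-3)\log3\le2Z_{j+m-1}-Z_j-Z_{j+1}\le m\log\tfrac94.$$
This is false, so the piece is short.

*Case (c).* Let $U_j,U_j'$ be the two values reached in the $j$-th block, labelled so that $U_j$ and $U_{j+2}$ belong to the same coordinate. Multiply the equations in (2) for the two plateaus of heights $U_j$ and $U_j'$. The increments cancel, leaving
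$$4U_jU_j'=(U_{j-1}+U_{j+1})(U'_{j-1}+U'_{j+1}).$$
By Cauchy–Schwarz, the positive sequence $\sqrt{U_jU_j'}$ is concave. It also triples every two steps, so it has boundedly many terms. Again the piece is short.

*Case (a).* Here $(y,v',w')=(U_j,U_{j+1},U_{j+m-1})$. Multiplying $m$ consecutive lower bounds in (3) gives $2Z_{j+1}-Z_j-Z_{j+m-1}\ge m\log\frac43$. This yields
$$z_j\ge z_{j+1}+3\log\tfrac43\ \text{ if }m=3,\qquad z_j\ge z_{j+1}+z_{j+2}\ \text{ if }m=4.$$
Read backwards, the sequence $(z_j)$ grows at least linearly if $m=3$, and at least like the Fibonacci numbers if $m=4$. In the original coordinates, an $i$-segment reaching $U_j$ has length between $\frac23|r_i|U_j$ and $|r_i|U_j$. So the piece is a spiral. ∎

*Proof of Proposition 4.3.* By Lemmas 4.5 and 4.6, we may assume that the staircase consists of $O(1)$ pieces, each short, or stable and monotone. In each monotone piece, split off the $O(1)$ $i$-segments that meet an integer of $W_i$, for all $i$. On each remaining piece, one of two things happens.

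* Every $x_i$ stays outside the interior of $W_i$. Then we apply Lemma 4.7.
* Some $x_i$ stays in an interval $[j,j+1]\subset W_i$ with $j\in\mathbb Z$. Temporarily replace $\psi_i$ by the affine function that equals $\bar q$ on this interval. Lemma 4.4 gives a short staircase with the same modified data. It has the same endpoints and length, so it is monotone, and $x_i$ stays in $[j,j+1]$. Since $|\bar q-\psi_i|\le1/n$ there, $B_i^\psi$ has changed by $O(1)$.

We now have $O(1)$ short pieces and spirals, so property 3 holds. In each spiral, all but $O(\kappa(n))$ segments form an end portion of length at most $n^{-3}$. Replace that portion by at most $m$ segments, one per direction, with the same endpoints. The integrands are $O(n^2)$, so property 2 holds. Property 3 and the length are preserved. ∎

### 4.3 Back to the lattice

**Proposition 4.8.** *If $g\in H_m$ has length $n\ge16$ in the generators $a_i^{\pm1}$, then $g$ is represented by a word of length $n+O(\kappa(n))$ that is a product of $O(\kappa(n))$ powers of generators.*

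*Proof.* Write $g=(x(g),A(g),B(g))$. Let $c_i=A_i(g)/x_{i+1}(g)$, or $c_i=0$ if the denominator vanishes. Choose the windows $W_i=[\lfloor c_i\rfloor-26,\lfloor c_i\rfloor+27]$.

Since $\psi_i=q$ on $\mathbb Z$, a geodesic word for $g$ is a staircase with $B_i^\psi=B_i(g)$. Apply Proposition 4.3 to it, and let $k=O(\kappa(n))$ be the number of segments obtained.

▶ *Step 1: from $\psi_i$ to $\bar q$.* Fix $i$. Let the $(i+1)$-segments have signed lengths $t_j$ and lie at $x_i=y_j$. Put $T=\sum t_j=x_{i+1}(g)$ and $L=\sum|t_j|$. Let $L_{\rm out}$ be the sum of the $|t_j|$ with $y_j\notin W_i$. Then
$$\sum_jt_jy_j=A_i(g)+O(1),\qquad\Big|\sum_jt_j\bar q(y_j)-B_i(g)\Big|\le\frac{L_{\rm out}}8+O(1).$$
We claim that the second error can be reduced to $O(1)$, without changing the first sum, by halving the segments and shifting the numbers $y_j$ by at most $1$. At this stage we only alter numbers attached to the segments; the path does not move. We may assume $L>0$.

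*Suppose $|T|<L/2$.* Then the segments of each sign have total length at least $L/4$. Shift the two halves of every positive segment by $+\tau$ and $-\tau$, with $\tau\in[0,1]$. Since $\bar q(y+1)+\bar q(y-1)-2\bar q(y)=1$, this raises the second sum by any prescribed amount up to $L/8$. The negative segments lower it in the same way.

*Suppose $|T|\ge L/2$.* Let $y_*$ be a median of the $y_j$ for the weights $|t_j|$. Call $j$ *far* if $|y_j-y_*|\ge8$, and put
$$L_{\rm far}=\sum_{j\text{ far}}|t_j|,\qquad\rho=\sum_{j\text{ far}}|t_j|\,|y_j-y_*|\ge8L_{\rm far}.$$
Set $s_j=\operatorname{sign}(y_j-y_*)$ for far $j$. As $y_*$ is a median, we can choose the other $s_j\in[-1,1]$ so that
$$s_j(y_j-y_*)\ge0,\qquad\sum_j|t_j|s_j=0,\qquad\sum_j|t_js_j|\le2L_{\rm far}.$$
To do so, add weight on whichever side of $y_*$ has less far weight.

Shift $y_j$ by $\tau s_j\operatorname{sign}(t_j)$, with $\tau\in[-1,1]$. The first sum is unchanged. For $|h|\le1$ we have $|\bar q(y+h)-\bar q(y)-hy|\le2|h|$. So at $\tau=1$ the second sum has risen by at least $\rho-4L_{\rm far}\ge\rho/2$, and at $\tau=-1$ it has fallen by at least $\rho/2$. By continuity, it suffices to check that $\rho\ge L_{\rm out}-O(1)$.

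If $|y_*-c_i|\le18$, every $y_j$ outside $W_i$ is far, and we are done. Otherwise, using $A_i(g)=c_iT$,
$$9L\le|T|\,|y_*-c_i|\le\Big|\sum_jt_j(y_*-y_j)\Big|+O(1)\le\rho+8L+O(1).$$
This proves the claim.

▶ *Step 2: rounding.* Suppose a piece of segment now carries the number $y$. Split it into two pieces carrying $\lfloor y\rfloor$ and $\lfloor y\rfloor+1$, in proportions with average $y$. Both sums are unchanged, by the definition of $\bar q$. Do Step 1 and this splitting for every $i$. Each segment has then been cut into at most four pieces. For each $i$, the pieces of direction $i+1$ have signed lengths $t_j$ and carry integers $z_j$, within $2$ of the actual value of $x_i$, such that
$$\sum_jt_jz_j=A_i(g)+O(1),\qquad\sum_jt_jq(z_j)=B_i(g)+O(1).$$

Round down all coordinates of all subdivision points. A piece of direction $i+1$ becomes a power $a_{i+1}^{t_j'}$ with $|t_j'-t_j|\le1$. Replace it by $a_i^ea_{i+1}^{t_j'}a_i^{-e}$, where $e=O(1)$ is chosen so that the middle factor is read at $x_i=z_j$. The two outer factors are read at the same value of $x_{i-1}$, so their contributions to $A_{i-1}$ and $B_{i-1}$ cancel.

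We obtain a word $w$ with endpoint $x(g)$, length at most $n+O(k)$, and $O(k)$ runs. Let $M_i$ be $2$ plus the total length of the $i$-segments of the staircase. Since $|z_j|\le M_i$,
$$A_i(g)-A_i(w)=O(kM_i),\qquad B_i(g)-B_i(w)=O(kM_i^2).$$
By property 3 of Proposition 4.3, $w$ contains a run $a_i^{\pm N}$ with $N\ge\max\{2,cM_i\}$. (If $M_i$ is bounded, first append $a_i^2a_i^{-2}$.)

▶ *Step 3: exact correction.* Suppose this run covers $x_i\in[y,y+N]$, where $|y|=O(M_i)$. Let $\nu$ be an integer-valued measure on $\{0,\dots,N\}$ of total mass $0$. For each $u$, insert $a_{i+1}^{\nu(u)}$ into the run at $x_i=y+u$. This changes only $A_i$ and $B_i$, by $\nu_1$ and $\nu_2+y\nu_1$ respectively, where
$$\nu_1=\sum_u\nu(u)\,u,\qquad\nu_2=\sum_u\nu(u)\,q(u).$$
We need to realize prescribed integers $\nu_1=O(kN)$ and $\nu_2=O(kN^2)$.

Write $[u]$ for the unit mass at $u$. A sum of $O(k)$ measures $\pm([u]-[0])$ achieves the required $\nu_1$, and leaves an error $O(kN^2)$ in $\nu_2$. The measure $[u+v]-[u]-[v]+[0]$ has $\nu_1=0$ and $\nu_2=uv$. Every integer of size $O(kN^2)$ is a sum of $O(k)$ terms $\pm uv$ with $0\le u,v\le N/2$. So $O(k)$ inserted letters correct $A_i$ and $B_i$ exactly. The runs used for different $i$ are disjoint, so we can do this for every $i$. ∎

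### 4.4 Matching upper bound

*Proof of Theorem 3.* The lower bounds are Proposition 4.2.

Let $w$ be a geodesic word over $S_m$ of length at most $n$. Write its value as $gt^j$, with $g\in H_m$ and $0\le j<m$. Let $n'$ be the length of $g$ in the generators $a_i^{\pm1}$. Moving the letters $t^{\pm1}$ to the right shows that $w$ contains at least $n'$ letters $a_0^{\pm1}$. In particular $n'\le n$.

On the other hand, $a_i^e=t^ia_0^et^{-i}$, so Proposition 4.8 gives $\ell(w)\le n'+O(\kappa(n))$. Hence $w$ contains only $O(\kappa(n))$ letters $t^{\pm1}$. Before, between and after these letters, $w$ is a power of $a_0$ with exponent in $[-n,n]$. There are $n^{O(\kappa(n))}$ such words. ∎

## 5. Further questions

Theorem 1 says nothing about polygonal pairs. Geodesics of such a pair might still need many runs, for reasons that the asymptotic cone does not see. The rounding problem of §4.3 is one possible source.

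> **Question A.** Does every pair $(G,S)$ of superpolynomial geodesic growth satisfy $\gamma(n)\ge n^{c\log\log n}$ for some $c>0$ and infinitely many $n$?

By Theorem 3, no larger function can replace $\log\log n$ here.

The two rates of Theorem 3 come from two linear recurrences, $z_j=z_{j+1}+c$ and $z_j=z_{j+1}+z_{j+2}$. Self-similar chattering should lead to $n^{\Theta(\log n)}$ in the same way.

> **Question B.** For which $\beta>1$ is there a pair $(G,S)$ with $\log\gamma(n)\asymp(\log n)^\beta$?

Finally, for each $k$ the equality $R_k=R_{k+1}$ is decidable. So an algorithm can confirm that a pair is polygonal.

> **Question C.** Is it decidable whether a virtually nilpotent pair $(G,S)$ is polygonal?
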